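\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathcal E}

\begin{document}

\title{A short proof of the density of half-horocycles\\ on a hyperbolic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $v$ be a unit vector on a hyperbolic surface, whose horocycle is dense in the nonwandering set of the horocyclic flow. Schapira proved that both halves of this horocycle are dense if the geodesic ray of $v$ crosses infinitely many closed geodesics of bounded length, at angles bounded away from zero. We prove this theorem by an elementary computation with $2\times2$ matrices. The proof does not need the condition on the angles.
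\end{abstract}

\section{Introduction}

The study of one-sided horocycles goes back to Hedlund \cite{H}: when a hyperbolic surface has finite area, a horocycle either closes up or is dense in each of its two directions. For full horocycles the picture is now complete on every surface. Those which are dense in the nonwandering set are the ones centred at horospherical limit points (see \cite{Da1}).

This criterion does not tell whether a dense horocycle has two dense halves. Hedlund showed that it does when the limit set is the whole circle and the vector is radial. Schapira settled the geometrically finite case in \cite{Scha1}, where the only exceptions come from funnels. In \cite{Scha2} she gave a sufficient condition which applies to arbitrary surfaces. The purpose of this note is to give a short, self-contained proof of that result.

We first fix some vocabulary. Let $S$ be a nonelementary oriented hyperbolic surface and $\pi:T^1S\to S$ its unit tangent bundle. We write $(g^t)$ for the geodesic flow and $(h^s)$ for the unstable horocyclic flow. The \emph{nonwandering set} $\E$ consists of the vectors of which every neighbourhood $V$ meets $h^sV$ for arbitrarily large $s$. The \emph{ray} of $v$ is the path $\pi(g^{-t}v)$, $t\ge0$, and $v$ is \emph{radial} if this path returns to some compact set at arbitrarily large times. A \emph{crossing} is a pair made of a time $t\ge0$ and a closed geodesic which the ray meets at time $t$ at a nonzero angle. The same closed geodesic may occur in several crossings, and it need not be simple.

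\begin{theo}\label{main}
Let $S$ be a nonelementary oriented hyperbolic surface, and let $v\in T^1S$ be such that $(h^sv)_{s\in\R}$ is dense in $\E$. Assume that, for some $L>0$, the ray of $v$ has infinitely many crossings with closed geodesics of length at most $L$. Then each of $(h^sv)_{s\ge0}$ and $(h^sv)_{s\le0}$ is dense in $\E$.
\end{theo}

The main result of \cite{Scha2} (Th\'eor\`eme 1.2 there) is this statement under the additional hypothesis that the crossing angles are at least some $\alpha_0>0$. Its proof rests on a criterion from \cite{Scha1}, which expresses the density of a half-horocycle in terms of orbit points lying deep in a half-horoball and far from the ray. A series of estimates on hyperbolic triangles then shows that the isometries attached to the closed geodesics carry such points from one side of the ray to the other.

We use the same isometries, but neither the criterion nor the estimates. We show directly that each half-horocycle accumulates on a vector of the form $g^tv$. Since the horocycle of $g^tv$ is dense, this is enough.

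Finding a vector $g^tv$ in the closure of the \emph{full} horocycle of $v$ is a known technique. The closest statement is the Key Lemma of Alcalde Cuesta, Dal'Bo, Mart\'inez and Verjovsky \cite{ADMV}. Using Busemann functions, it produces such a vector with $t\neq0$ when the ray keeps meeting closed geodesics with lengths in a compact subinterval of $(0,\infty)$, whatever the angles. Related results are due to Matsumoto \cite{M} and Bellis \cite{B}. The matrix identities (\ref{two}) below are instances of the Bruhat decomposition, which Farre, Landesberg and Minsky \cite{FLM} use to study horocycle closures. What we add is the observation that an isometry whose axis crosses the ray has diagonal entries of the same sign. As a result, this isometry and its inverse give returns along \emph{opposite} halves of the horocycle.

The theorem contains Hedlund's result on radial vectors. Without the angle condition, it also applies to every dense horocycle on the surfaces with bounded pants decompositions studied by Sarig \cite{Sa}.

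\begin{coro}\label{coro}
Let $(h^sv)_{s\in\R}$ be dense in $\E$. Both of its halves are dense in each of the following cases.
\begin{enumerate}
\item The limit set is the whole circle and $v$ is radial.
\item The surface $S$ is a union of pairs of pants, possibly with cusps, glued along closed geodesics of bounded length.
\end{enumerate}
\end{coro}

The bound on the lengths cannot be removed from Theorem \ref{main}. Indeed, \cite[Th\'eor\`eme 1.3]{Scha2} gives horocycles with exactly one dense half, whose rays cross closed geodesics with lengths tending to infinity.

Section \ref{prel} sets up the notation and proves one lemma. Theorem \ref{main} is proved in Section \ref{proof}, and the corollary in Section \ref{cons}.

\section{Preliminaries}\label{prel}

\subsection*{Geodesic and horocyclic flows}

Write $S=\Gamma\backslash\HH$, where $\HH$ is the upper half-plane and $\Gamma$ is a discrete subgroup of $PSL(2,\R)$. We identify $T^1S$ with $\Gamma\backslash PSL(2,\R)$, the identity corresponding to the upward unit vector at $i$. The flows $g^t$ and $h^s$ are the right multiplications by
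\[
A_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix}
\qquad\text{and}\qquad
N_s=\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\]
They satisfy $g^th^s=h^{se^t}g^t$. Hence the homeomorphism $g^t$ maps the horocycle of $v$ onto that of $g^tv$. It also preserves $\E$, because if $V$ meets $h^sV$, then $g^tV$ meets $h^{se^t}g^tV$. Therefore
\begin{equation}\label{translate}
\overline{h^\R v}=\E\quad\Longrightarrow\quad
\overline{h^\R g^tv}=g^t\E=\E\quad\text{for all }t\in\R.
\end{equation}

\subsection*{Hyperbolic geometry}

A closed geodesic of length $\ell$ lifts to axes of hyperbolic elements of $\Gamma$ of translation length $\ell$, that is, of trace $\pm2\cosh(\ell/2)$.

\begin{lemm}\label{entries}
Let $\gamma\in PSL(2,\R)$ be hyperbolic, with translation length at most $L$. Assume that its axis meets the imaginary axis transversally at $iy$, with $0<y\le1$. Then $\gamma$ or $\gamma^{-1}$ is represented by a matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\R)$ such that
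\[
0<b\le c\qquad\text{and}\qquad e^{-L/2}<a,\,d<e^{L/2}.
\]
\end{lemm}

\begin{proof}
Take the matrix of $\gamma$ with positive trace, so that $0<a+d\le2\cosh(L/2)$. The axis is a half-circle through $iy$, so its endpoints are real numbers with product $-y^2$. In particular $\gamma$ does not fix $\infty$, and $c\ne0$. Replacing $\gamma$ by $\gamma^{-1}$ if necessary, we have $c>0$. The endpoints are the roots of $cz^2+(d-a)z-b$, so $b=cy^2$, and $0<b\le c$.

It follows that $ad=1+bc>1$. As $a+d>0$, both $a$ and $d$ are positive, and
\[
a+1/a<a+d\le e^{L/2}+e^{-L/2}.
\]
This gives the bounds on $a$. Those on $d$ follow in the same way.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

After conjugating $\Gamma$, we may assume that $v$ is the coset of the identity. Its ray then lifts to $\{ie^{-t}:t\ge0\}$. Each crossing gives an axis transverse to this lift, and distinct crossings give distinct axes, since two distinct geodesics of $\HH$ meet at most once. By Lemma \ref{entries}, $\Gamma$ thus contains a sequence of distinct elements
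\[
\gamma_k=\begin{pmatrix}a_k&b_k\\c_k&d_k\end{pmatrix},
\qquad 0<b_k\le c_k,\qquad e^{-L/2}<a_k,\,d_k<e^{L/2}.
\]

\medskip\noindent$\bullet$
We have $b_k^2\le b_kc_k=a_kd_k-1<e^L$. So $a_k$, $b_k$ and $d_k$ are bounded, and the discreteness of $\Gamma$ forces $c_k\to+\infty$. Then $b_k<e^L/c_k$ gives $b_k\to0$. Passing to a subsequence, we may assume that $a_k\to e^{-t_+/2}$ and $d_k\to e^{-t_-/2}$ for some $t_\pm\in[-L,L]$.

\medskip\noindent$\bullet$
Multiplying out, we get
\begin{equation}\label{two}
\gamma_k^{-1}N_{c_k/a_k}=\begin{pmatrix}1/a_k&-b_k\\0&a_k\end{pmatrix},
\qquad
\gamma_kN_{-c_k/d_k}=\begin{pmatrix}1/d_k&b_k\\0&d_k\end{pmatrix}.
\end{equation}
These matrices converge to $A_{t_+}$ and $A_{t_-}$ respectively. Since $\gamma_k\in\Gamma$, in $T^1S$ this reads
\[
h^{c_k/a_k}v\longrightarrow g^{t_+}v,
\qquad
h^{-c_k/d_k}v\longrightarrow g^{t_-}v.
\]

\medskip\noindent$\bullet$
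Fix $s\in\R$. Then $h^{s+c_k/a_k}v\to h^sg^{t_+}v$, and $s+c_k/a_k$ is positive for large $k$. So the closure of the positive half-horocycle of $v$ contains the full horocycle of $g^{t_+}v$, which is dense in $\E$ by (\ref{translate}). Likewise $s-c_k/d_k$ is negative for large $k$, so the closure of the negative half-horocycle contains the full horocycle of $g^{t_-}v$, which is also dense in $\E$. \qed

\begin{rema}
The density of $h^\R v$ was used only in the last step. For any $v$ satisfying the crossing hypothesis, the argument shows that the closure of each half-horocycle contains $g^t\,\overline{h^\R v}$ for some $t\in[-L,L]$.
\end{rema}

\section{Two consequences to finish}\label{cons}

We prove Corollary \ref{coro} by checking the crossing hypothesis of Theorem \ref{main}. We use two classical facts about groups whose limit set is all of $\partial\HH$ (see \cite{Da2}): one has $\E=T^1S$, and the pairs of endpoints of axes of hyperbolic elements are dense in $\partial\HH\times\partial\HH$.

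\medskip\noindent$\bullet$
In the first case, $g^{-t_k}v$ converges to a vector $w$ along some sequence $t_k\to+\infty$. By the density of axes, the geodesic of $w$ meets some closed geodesic $C$ transversally. A transverse intersection persists under small perturbations of $w$. So for all large $k$, the ray of $v$ crosses $C$ at a time within a bounded distance of $t_k$. Theorem \ref{main} applies with $L$ the length of $C$.

\medskip\noindent$\bullet$
In the second case, every pair of pants lies in the convex core, so the convex core is $S$ and the limit set is $\partial\HH$. If the ray crosses the gluing geodesics infinitely often, Theorem \ref{main} applies. Otherwise the ray eventually stays in one closed pair of pants. It cannot escape into a cusp, for the horocycle of $v$ would then be periodic, hence not dense in $T^1S$. So $v$ is radial, and we are back in the first case. \qed

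\end{document}
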